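\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ein}{\mathrm{e}}
\newcommand{\sca}{\mathrm{s}}
\newcommand{\ric}{\mathrm{r}}
\newcommand{\bg}{\bar g}
\newcommand{\bei}{\bar{\mathrm{e}}}
\newcommand{\bsc}{\bar{\mathrm{s}}}
\newcommand{\bW}{\overline{W}}
\newcommand{\hi}{\varphi}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weakly Einstein conformal products]{Weakly Einstein conformal products:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derdzinski, Park and Shin stated two local classification theorems for weakly
Einstein four-manifolds conformal to Riemannian products, with factors of
dimensions $2+2$ and $3+1$. We give a short tensorial proof of the first
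theorem in full generality. The second has two parts. We reprove one of them,
and show by explicit examples that the other is false as stated. Its conclusion
holds at non-Einstein points exactly when the curvature operator is locally
pure, and we prove it under this necessary hypothesis. The proofs use no
classification of algebraic curvature tensors.
\end{abstract}

\maketitle

\section{Introduction}\label{in}
A Riemannian metric $g$ in dimension four is \emph{weakly Einstein}
\cite{EPS1} if $R_{ikpq}R_j{}^{kpq}$ is a function times $g_{ij}$. Einstein
metrics have this property, and so do scalar-flat conformally flat ones. All
other weakly Einstein metrics are called \emph{proper}. The first proper
examples were a homogeneous space \cite{EPS2} and a family of K\"ahler surfaces
\cite{DEKP}.

Derdzinski, Park and Shin \cite{DPS} found more of them among \emph{conformal
products}, the metrics conformal to Riemannian products. Their main result is a
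pair of local classification theorems, \cite[Theorems 16.1 and 16.2]{DPS}, for
the types $2+2$ and $3+1$. (All our references to \cite{DPS} concern its arXiv
version.) The proofs rest on the classification of weakly Einstein algebraic
curvature tensors \cite{DPS2}, from which nine normal forms are extracted. For
the type $2+2$ they continue with three eliminations in third-order ordinary
differential equations, a division into cases according to which factors have
constant curvature, and a study of polynomials on spheres and pseudospheres.

The present proof needs none of these steps. The weakly Einstein condition says
that the traceless Ricci tensor lies in a certain eigenspace of the Weyl
tensor, and for a product these eigenspaces can be written down at once
(Sect.~\ref{cw}). For the type $2+2$ this leaves three systems of equations for
the conformal factor. Each is settled by differentiating along one factor and
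then along the other, with no special coordinates and no assumptions about the
curvatures of the factors. The outcome is Theorem~\ref{twotwo}, which is
\cite[Theorem 16.1]{DPS} at full strength.

The same list of eigenspaces reveals a case missing from \cite{DPS}, and this
case does occur: \emph{part} (i) \emph{of} \cite[Theorem 16.2]{DPS} \emph{is
false as stated}. Theorem~\ref{cex} provides counterexamples.
Theorem~\ref{threeone} proves part (ii), as well as part (i) under an extra
hypothesis which is also necessary for its conclusion. Both parts are put in a
form that remains valid at zeros of the traceless Ricci tensor.

The equations in Theorems~\ref{twotwo} and~\ref{threeone} are those of
\cite{DPS}. So are the three systems just mentioned \cite[Lemma 17.1]{DPS} and
the plan of showing that the conformal factor is constant along one factor
manifold. The differentiation in $t$ in Sect.~\ref{pt} is a shortened form of an
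argument in \cite[Sect.~20]{DPS}. Separation of variables was used earlier for
conformally Einstein products \cite{cleyton,KR}. Our contribution consists of
the direct route to the three systems, their treatment in Sect.~\ref{ps}, and
the correction. The theorems are stated in Sect.~\ref{cl} and proved in
Sect.~\ref{ps}--\ref{pc}.

\section{Preliminaries}\label{pr}
All data are smooth. We write $R,W,\ric,\sca,\ein$ for the curvature, Weyl and
Ricci tensors, the scalar curvature and the traceless Ricci tensor of a metric
$g$, with $\ric_{ij}=g^{pq}R_{ipjq}$. In dimension four,
\begin{equation}\label{wey}
W_{ijpq}=R_{ijpq}-\tfrac12(g_{ip}\ric_{jq}+g_{jq}\ric_{ip}-g_{jp}\ric_{iq}
-g_{iq}\ric_{jp})+\tfrac{\sca}6(g_{ip}g_{jq}-g_{jp}g_{iq}),
\end{equation}
and $W^\pm$ denote the restrictions of $W$ to self-dual and anti-self-dual
bivectors, for a local orientation. Apart from textbook formulae, the only
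result we quote is \cite[formula (4.7)]{DEKP}: with $[WA]_{ij}=W_{ipjq}A^{pq}$
for symmetric tensors $A$,
\begin{equation}\label{iff}
\text{a metric in dimension four is weakly Einstein if and only if }\,
6W\ein=-\sca\,\ein.
\end{equation}

Let $\bg=g/\hi^2$, where $\hi$ is a function without zeros. Barred symbols refer
to $\bg$, and unbarred ones to $g$. Put
\[
Y=\Delta\hi,\qquad Q=g(\nabla\hi,\nabla\hi),\qquad B=2\nabla d\hi+\hi\,\ric,
\qquad\theta=\bsc/(6\hi^2),
\]
and let $B^\circ$ be the traceless part of $B$. The conformal-change formulae
\cite[Theorem 1.159]{besse} in dimension four read
\begin{equation}\label{con}
\text{a) }\ \hi\,\bei=B^\circ,\qquad
\text{b) }\ (\sca-6\theta)\hi^2+6\hi Y=12Q,
\end{equation}
while $\bW=\hi^2W$ as operators on bivectors or on symmetric tensors. By
\eqref{iff},
\begin{equation}\label{eig}
\bg\,\text{ is weakly Einstein if and only if }\,WB^\circ=-\theta B^\circ.
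\end{equation}

An orthonormal basis $u_1,\dots,u_4$ \emph{diagonalizes} $R$, or $W$, if all
$u_p\wedge u_q$, $p\ne q$, are eigenvectors of that tensor. By \eqref{wey}, a
basis diagonalizes $R$ exactly when it diagonalizes both $W$ and $\ein$. The
curvature operator is \emph{pure} \cite{maillot} at a point if such a basis
exists there.

\section{The Weyl tensor of a product}\label{cw}
From now on $g$ is a product metric. At any point we choose a $g$-orthonormal
basis $u_1,\dots,u_4$, with the dual basis $u^1,\dots,u^4$, as follows.
\begin{itemize}
\item Type $2+2$. Here $g=g_1+g_2$, the factors have Gaussian curvatures
$K_1,K_2$, and $\kappa=K_1+K_2$. We take $u_1,u_2$ tangent to the first factor.
\item Type $3+1$. Here $g=h+dt^2$ on $N\times I$, for an interval $I$. We take
$u_4=\partial/\partial t$, and let $u_1,u_2,u_3$, independent of $t$, be
eigenvectors of $\ein_h=\ric-\sca h/3$ with eigenvalues
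$\theta_1,\theta_2,\theta_3$.
\end{itemize}
This basis diagonalizes $R$, and hence $W$. Whenever $\{i,j,k\}=\{1,2,3\}$,
formula \eqref{wey} gives $W_{ijij}=W_{k4k4}=w_k$, where, for the two types
respectively,
\begin{equation}\label{wk}
(w_1,w_2,w_3)=(-\kappa/6,-\kappa/6,\kappa/3),\qquad
(w_1,w_2,w_3)=-(\theta_1,\theta_2,\theta_3)/2.
\end{equation}
Thus both $\bW^\pm$ have the eigenvalues $\hi^2w_k$, as noted in
\cite[Sect.~8]{DPS}. Set
\[
D_k=u^k\otimes u^k+u^4\otimes u^4-u^i\otimes u^i-u^j\otimes u^j.
\]
The three tensors $D_k$ and the six symmetric products $u^p\odot u^q$, $p<q$,
form a basis of the space of traceless symmetric tensors.

\begin{lem}\label{alg}
The metric $\bg=g/\hi^2$ is weakly Einstein if and only if, at every point,
$B^\circ$ is a linear combination of those $D_k$ for which $2w_k=-\theta$, and
of those $u^i\odot u^j$ and $u^k\odot u^4$ for which $w_k=\theta$.
\end{lem}
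\begin{proof}
For a symmetric tensor $A$ we have $[WA]_{pp}=\sum_qW_{pqpq}A_{qq}$ and, if
$p\ne q$, $[WA]_{pq}=-W_{pqpq}A_{pq}$. As $w_1+w_2+w_3=0$, it follows that
$WD_k=2w_kD_k$, while $u^i\odot u^j$ and $u^k\odot u^4$ are eigenvectors for
$-w_k$. Now use \eqref{eig}.
\end{proof}

\begin{rem}\label{pure}
If $B^\circ$ is diagonal in our basis, the curvature operator of $\bg$ is pure.
The converse holds when $w_1,w_2,w_3$ are distinct. Indeed, each eigenspace of
$W$ on bivectors is then spanned by a pair $u_i\wedge u_j$, $u_k\wedge u_4$, and
its only decomposable elements are multiples of one of these two. So every basis
diagonalizing $W$ has the same six coordinate planes as ours, and hence the same
four coordinate axes.
\end{rem}

\section{The classification theorems}\label{cl}
\begin{thm}\label{twotwo}
Let $\bg=(g_1+g_2)/\hi^2$ be a weakly Einstein conformal product of type $2+2$.
Near any point where $\bei\ne0$ and $\bW\ne0$, after switching the factors if
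necessary, $K_2$ is a constant $c$, while $\hi$ is a function on the first
factor and satisfies there, with $K=K_1$, either
\begin{enumerate}
\item[(i)] $\Delta\hi^{-1}=0$ and $2Q=(c-K)\hi^2$, or
\item[(ii)] $2\nabla d\hi=(\Delta\hi)g_1$ and
$(K+c)\hi^2+\hi\Delta\hi=2Q$.
\end{enumerate}
Conversely, all such data make $\bg$ weakly Einstein.
\end{thm}
Conditions (i) and (ii) are the two constructions of \cite[Theorem 9.1]{DPS}.

\begin{thm}\label{threeone}
Let $\bg=(h+dt^2)/\hi^2$ be a weakly Einstein conformal product of type $3+1$
on $N\times I$, and let $x$ be a point such that either
\begin{enumerate}
\item[(i)] $\bW^+$ has three distinct eigenvalues at $x$, and the curvature
operator of $\bg$ is pure near $x$, or
\item[(ii)] near $x$, the operator $\bW^+$ is nonzero, has a repeated
eigenvalue, and has the simple eigenvalue $-\bsc/12$.
\end{enumerate}
Then, near $x$, the function $\hi$ does not depend on $t$ and, for some
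functions $\mu,\theta$ and a unit $1$-form $\omega$ on $N$,
\begin{equation}\label{sys}
\begin{array}{rl}
\mathrm{a)}&2\nabla d\hi+\hi\,\ric=\mu(\omega\otimes\omega-h),\\
\mathrm{b)}&(\sca-6\theta)\hi^2+6\hi\Delta\hi=12Q,\\
\mathrm{c)}&\ein_h(\omega^\sharp,\cdot)=\theta\omega\,\text{ wherever }\,\mu\ne0.
\end{array}
\end{equation}
In {\rm(i)}, purity is automatic unless $\bsc/6$ is an eigenvalue of $\bW^+$ at
$x$.

Conversely, any data on $N$ with \eqref{sys} make $\bg$ a weakly Einstein metric
with pure curvature operator. Its tensor $\bei$ has the spectrum
$(-\lambda,-\lambda,\lambda,\lambda)$, for $\lambda=\mu\hi/2$, and $-\bsc/12$ is
an eigenvalue of $\bW^\pm$ wherever $\bei\ne0$.
\end{thm}

Suppose that $\bei\ne0$ at $x$, that is, $\mu\ne0$. Changing the signs of $\hi$
and $\mu$, we may assume $\mu>0$. For $v=\sqrt\mu\,\omega^\sharp$, (\ref{sys}-a)
says that $2\nabla d\hi+\hi\,\ric$ has the spectrum $(-|v|^2,-|v|^2,0)$ and
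annihilates $v$. Hence \eqref{sys} is precisely the construction of
\cite[Theorem 9.2]{DPS}.

The assertion of \cite[Theorem 16.2]{DPS} is that, under (ii), or under (i)
\emph{without purity}, $\bg$ arises from this construction and $-\bsc/12$ is an
eigenvalue of $\bW^\pm$. By the converse part of Theorem~\ref{threeone}, purity
is necessary for that conclusion. The next theorem shows that it can fail.

\begin{thm}\label{cex}
Let $\ve=\pm1$ and $\psi(y)=2y-\ve(y^2+\log\cos y)$, for $|y|<\pi/2$. Then
\begin{equation}\label{met}
\bg=e^{2\psi(y)}(dx^2+dy^2)+\cos^2\!y\,(e^{-2x}dz^2+e^{2x}dt^2)
\end{equation}
is a weakly Einstein conformal product of type $3+1$. At $y=0$, its scalar
curvature and the spectra of $\bei$ and $\bW^\pm$ are
\[
\begin{array}{llll}
4,\quad&(-2,2,0,0),\quad&(5/3,-7/3,2/3)\quad&\text{if }\,\ve=1,\\
0,&(-3,1,1,1),&(2,-2,0)&\text{if }\,\ve=-1.
\end{array}
\]
\end{thm}
In both cases $\bW^+$ has three distinct eigenvalues, but the spectrum of $\bei$
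is not of the form $(-\lambda,-\lambda,\lambda,\lambda)$. So neither metric
arises from \eqref{sys}, for any product decomposition. When $\ve=1$, in
addition, $-\bsc/12$ is not an eigenvalue of $\bW^\pm$.

\begin{rem}
The gap in \cite{DPS} lies in Remark 6.1 there, which Sect.~20 uses to conclude
that our basis diagonalizes $\bei$. Eigenbases of $\bW^+$ and $\bW^-$ can be
permuted independently of each other, whereas a signed permutation of
$u_1,\dots,u_4$ permutes both in the same way. Simple spectra of $\bW^\pm$
therefore do not determine a frame diagonalizing both up to signed permutations.
\end{rem}

\section{Proof of Theorem~\ref{twotwo}}\label{ps}
In this section the indices $i,j$ refer to the first factor and $a,b$ to the
second. Such indices attached to $\hi,\kappa,\chi$ denote covariant derivatives.
Derivatives along different factors commute, and $\kappa_{ia}=0$. We write
$Y=Y_1+Y_2$ for the two partial Laplacians of $\hi$.

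The tensor $B^\circ$ is the sum of three parts: its mixed block, the traceless
parts of its two diagonal blocks, and a multiple of $D_3=g_2-g_1$. They vanish,
respectively, if and only if
\begin{equation}\label{abc}
\begin{array}{rl}
\mathrm{a)}&\hi_{ia}=0,\\
\mathrm{b)}&2\hi_{ij}=Y_1g_{ij}\,\text{ and }\,2\hi_{ab}=Y_2g_{ab},\\
\mathrm{c)}&Y_1+K_1\hi=Y_2+K_2\hi.
\end{array}
\end{equation}
By Lemma~\ref{alg} and \eqref{wk}, $\bg$ is weakly Einstein exactly when these
parts are nonzero only at points where $\theta$ equals $-\kappa/6$, $\kappa/3$
and $-2\kappa/3$, respectively. Inserting these values and $\sca=2\kappa$ in
(\ref{con}-b), we see that each of the systems
\[
\begin{array}{rll}
\mathrm{(I)}&\text{(\ref{abc}-a), (\ref{abc}-c),}\quad&\hi Y=2Q,\\
\mathrm{(II)}&\text{(\ref{abc}-a), (\ref{abc}-b),}&\kappa\hi^2+\hi Y=2Q,\\
\mathrm{(III)}&\text{(\ref{abc}-b), (\ref{abc}-c),}&\kappa\hi^2+2\hi Y=4Q
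\end{array}
\]
makes $\bg$ weakly Einstein. Conversely, let $\bg$ be weakly Einstein, with
$\bei\ne0$ and $\bW\ne0$, that is, $\kappa\ne0$, on a connected product
neighborhood $U$. The continuous function $\theta/\kappa$ takes values in
$\{1/3,-2/3,-1/6\}$, so it is constant, and one of the three systems holds
throughout $U$.

Taking the divergence of (\ref{abc}-b) in each factor and using the Ricci
identity $\nabla^j\hi_{ij}=\partial_iY_1+K_1\hi_i$, we obtain, in cases (II) and
(III),
\begin{equation}\label{boc}
\partial_iY_1=-2K_1\hi_i,\qquad\partial_aY_2=-2K_2\hi_a.
\end{equation}

We claim that $\hi$ is constant along one of the factors. Suppose not. Then
there is a point where both partial differentials of $\hi$ are nonzero. This is
clear in cases (I) and (II), where $\hi=\alpha+\beta$ for functions
$\alpha,\beta$ on the two factors. In case (III), (\ref{abc}-a) fails at every
point, as $\bei\ne0$, so each partial differential is nonzero on a dense open
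set. Shrinking $U$, we may assume that neither has zeros. We now reach a
contradiction in each case.

\smallskip\noindent\emph{Case} (I). Applying $\partial_i\partial_a$ to
$\hi Y=2Q$ gives $dY_1\otimes d\beta+d\alpha\otimes dY_2=0$. Hence
$dY_1=p\,d\alpha$ and $dY_2=-p\,d\beta$ for a constant $p$, and
$Y_1-Y_2=p\hi+q$ for a constant $q$. Now (\ref{abc}-c) reads $K_2-K_1=p+q/\hi$,
and applying $\partial_i\partial_a$ to it shows that $q=0$. Thus $\partial_i$
applied to $\hi Y=2Q$ gives
\[
4\hi_{ij}\hi^j=(Y+p\hi)\hi_i=2Y_1\hi_i.
\]
The traceless symmetric $2\times2$ tensor $2\hi_{ij}-Y_1g_{ij}$ therefore has a
nontrivial kernel, and so it vanishes. The same holds for the second factor.
We get all of \eqref{abc}, contrary to $\bei\ne0$.

\smallskip\noindent\emph{Case} (II). Applying $\partial_i$ to
$\kappa\hi^2+\hi Y=2Q$, and using (\ref{abc}-b) and \eqref{boc}, we get
$\hi^2dK_1=(Y_1-Y_2-2K_2\hi)\,d\alpha$. By symmetry, $dK_1=p_1\,d\alpha$ and
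$dK_2=p_2\,d\beta$, where $p_1,p_2$ are functions on the respective factors, and
\[
p_1\hi^2=Y_1-Y_2-2K_2\hi,\qquad p_2\hi^2=Y_2-Y_1-2K_1\hi.
\]
The sum of these equalities is $(p_1+p_2)\hi=-2\kappa$. By \eqref{boc},
$\partial_a$ applied to the first one gives $2p_1\hi\hi_a=-2p_2\hi\hi_a$. So
$p_1+p_2=0$, contrary to $\kappa\ne0$.

\smallskip\noindent\emph{Case} (III). From (\ref{abc}-c) and \eqref{boc} we have
$\partial_iY_2=\hi\kappa_i-\kappa\hi_i$. Hence $\partial_i$ applied to
$4Q=\kappa\hi^2+2\hi Y$ gives
$4Y_1\hi_i+8\hi_{ib}\hi^b=3\hi^2\kappa_i+(2Y-4K_1\hi)\hi_i$, which, by
(\ref{abc}-c), is
\[
8\hi_{ib}\hi^b=3\hi^2\kappa_i-2\kappa\hi\hi_i.
\]
Apply $\nabla_a$. By (\ref{abc}-b),
$2\nabla_a\hi_{ib}=(\hi\kappa_i-\kappa\hi_i)g_{ab}$, so that the left-hand side
becomes $4(\hi\kappa_i-\kappa\hi_i)\hi_a+4Y_2\hi_{ia}$, and we obtain
\[
(2Y_2+\kappa\hi)\hi_{ia}=\kappa\hi_i\hi_a+\hi(\kappa_i\hi_a-\kappa_a\hi_i).
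\]
Adding the same equality with the factors switched cancels the last term:
\begin{equation}\label{key}
(\hi+\chi)\hi_{ia}=\hi_i\hi_a,\qquad\text{where }\,\chi=Y/\kappa.
\end{equation}
In particular, the matrix $[\hi_{ia}]$ is nonzero and
$\hi_j\hi_{ia}=\hi_i\hi_{ja}$. Applying $\nabla_j$ to \eqref{key}, and using
(\ref{abc}-b) again, we thus get
\[
2\chi_j\hi_{ia}=[Y_1\hi_a-(\hi+\chi)\partial_aY_1]\,g_{ij}.
\]
For each fixed $a$ the left-hand side has rank at most one, while $g_{ij}$ has
rank two. Both sides therefore vanish, and $\chi_j=0$. By symmetry, $\chi$ is
constant, so that $\partial_i\partial_aY=\chi\kappa_{ia}=0$. But \eqref{boc}
gives $\partial_i\partial_aY=-2\kappa\hi_{ia}$, which is not zero. This proves
the claim.

\smallskip
We may now assume that $\hi$ is a function on the first factor. Then
(\ref{abc}-a) holds and $Y_2=0$, while case (III) is excluded since $\bei\ne0$.
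Equation (\ref{abc}-c) in case (I), or the last equation in case (II), expresses
$K_2$ as a function on the first factor. So $K_2$ is a constant $c$. As
$\hi^3\Delta\hi^{-1}=2Q-\hi Y$, the systems (I) and (II) are now equivalent to
(i) and (ii), respectively. This proves the theorem and its converse.\qed

\section{Proof of Theorem~\ref{threeone}}\label{pt}
The eigenvalues of $\bW^\pm$ are $-\hi^2\theta_k/2$. By Lemma~\ref{alg}, the
weakly Einstein condition means that
\begin{equation}\label{opt}
\begin{array}{l}
B^\circ\text{ involves }D_k\text{ only if }\theta_k=\theta,
\text{ that is, }-\hi^2\theta_k/2=-\bsc/12,\text{ and it involves}\\
u^i\odot u^j\text{ or }u^k\odot u^4\text{ only if }\theta_k=-2\theta,
\text{ that is, }-\hi^2\theta_k/2=\bsc/6.
\end{array}
\end{equation}
If $\bsc/6$ is not an eigenvalue of $\bW^+$ at $x$, then $B^\circ$ is diagonal
near $x$, and Remark~\ref{pure} gives the clause about automatic purity.

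In case (i), $B^\circ$ is diagonal near $x$ by Remark~\ref{pure}, and we number
the $\theta_k$ so that $\theta_1\ne\theta\ne\theta_2$ at $x$, and hence near
$x$. In case (ii), we number them so that
$(\theta_1,\theta_2,\theta_3)=(-\theta/2,-\theta/2,\theta)$, with $\theta\ne0$.
In both cases $\theta_3$ is a simple eigenvalue, so $u_3$ can be chosen smooth,
and \eqref{opt} shows that, on a connected product neighborhood of $x$,
\begin{equation}\label{dth}
B^\circ\text{ is a multiple of }D_3,\text{ and }\,\theta_3=\theta\,
\text{ wherever }\,B^\circ\ne0.
\end{equation}
Since $B_{k4}=0$, we have $\hi=\alpha+\beta(t)$ for a function $\alpha$ on $N$.
With $\alpha_{kk}=[\nabla d\alpha](u_k,u_k)$, the equalities $B_{11}=B_{22}$ and
$B_{33}=B_{44}$ read
\begin{equation}\label{two}
2\alpha_{11}+\hi\,\ric_{11}=2\alpha_{22}+\hi\,\ric_{22},\qquad
2\alpha_{33}+\hi\,\ric_{33}=2\ddot\beta.
\end{equation}

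Suppose that $\dot\beta\ne0$ on some interval, and let
$\partial=\dot\beta^{-1}\partial/\partial t$, so that $\partial\hi=1$. Applying
$\partial$ to \eqref{two} gives $\theta_1=\theta_2$, which rules out (i), and
$2\partial\ddot\beta=\ric_{33}$. In case (ii), $\theta=\theta_3$ is independent
of $t$, and (\ref{con}-b) reads
\[
(\sca-6\theta)\hi^2+6\hi(\Delta\alpha+\ddot\beta)
=12(|\nabla\alpha|^2+\dot\beta^2).
\]
Applying $\partial$ twice, with $\partial(\dot\beta^2)=2\ddot\beta$, we get
$2(\sca-6\theta)+6\,\ric_{33}=12\,\ric_{33}$. As $\ric_{33}=\theta+\sca/3$, this
means that $\theta=0$, which rules out (ii).

Thus $\hi$ does not depend on $t$, and by (\ref{con}-b) neither does $\theta$.
Now $B_{33}=B_{44}=0$. Setting $\omega=u^3$ and $\mu=-B_{11}=-B_{22}$, we obtain
\eqref{sys} from \eqref{dth} and (\ref{con}-b).

Conversely, assume \eqref{sys}. By (\ref{sys}-b), $\theta=\bsc/(6\hi^2)$. Where
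$\mu=0$, we have $B^\circ=0$. Elsewhere we may take $u^3=\omega$, so that
$\theta_3=\theta$ and $B^\circ=\mu D_3/2$. All the remaining assertions follow
from \eqref{opt}, Remark~\ref{pure} and (\ref{con}-a).\qed

\begin{rem}
The proof in \cite{DPS} tacitly assumes that $\bei\ne0$. At zeros of $\bei$ one
cannot in general replace $\mu$ by $|v|^2$, even in case (ii). To see this, let
$\bg=V^{-1}d\rho^2+V\,dt^2+\rho^2\sigma$, where $\sigma$ is the metric of the
unit two-sphere and $V(\rho)$ solves $\rho^2V''+2V=2$ with $V(1)=V'(1)=1$. The
obvious frame diagonalizes the curvature. The sectional curvatures are
$(1-V)/\rho^2$ along the sphere, $-(1-V)/\rho^2$ normal to it, and $-V'/(2\rho)$
for the four mixed planes. So $\bg$ is weakly Einstein and satisfies (ii) at
$\rho=1$. The eigenvalues $\pm(1-V)/\rho^2$ of $\bei$ have simple zeros there,
which is impossible for a tensor quadratic in a smooth vector field $v$.
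\end{rem}

\section{Proof of Theorem~\ref{cex}}\label{pc}
Put $f_\pm=e^{\pm x}\cos y$ and $\gamma=e^{2\psi}(dx^2+dy^2)$. Then
$\bg=\gamma+f_-^2dz^2+f_+^2dt^2$, and $\bg/f_+^2$ is a product metric of type
$3+1$. We use the $\bg$-orthonormal frame along the coordinate directions
$x,y,z,t$, with $i,j\in\{1,2\}$. By the warped-product formulae, the curvature
components of $\bg$ that can be nonzero are, up to symmetries,
\[
\bar R_{1212}=K,\qquad\bar R_{i3j3}=-[A_-]_{ij},\qquad
\bar R_{i4j4}=-[A_+]_{ij},\qquad\bar R_{3434}=L.
\]
Here $K$ is the Gaussian curvature of $\gamma$, while
$A_\pm=f_\pm^{-1}\nabla df_\pm$ and
$L=-\gamma(\nabla f_+,\nabla f_-)/(f_+f_-)$, with $\nabla$ referring to
$\gamma$. For $\tau=\tan y$ we have $\psi''=-\ve(1-\tau^2)$, and
\[
L=e^{-2\psi}(1-\tau^2),\qquad K=-e^{-2\psi}\psi''=\ve L,\qquad
A_\pm=e^{-2\psi}
\begin{bmatrix}1-\tau\psi'&\mp(\tau+\psi')\\
\mp(\tau+\psi')&\tau\psi'-1\end{bmatrix}.
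\]
Hence $A_+^2=A_-^2=m\,\mathrm{Id}$ for some function $m$. The triple contraction
of $\bar R$ against itself is block diagonal, with the blocks
\[
2K^2\,\mathrm{Id}+2A_+^2+2A_-^2,\qquad2L^2+2\operatorname{tr}A_-^2,\qquad
2L^2+2\operatorname{tr}A_+^2.
\]
It therefore equals $(2L^2+4m)\bg$, and $\bg$ is weakly Einstein.

At $y=0$ we have $\psi=\tau=0$ and $\psi'=2$. The Ricci tensor of $\bg$ is then
$\operatorname{diag}(\ve-2,\ve+2,1,1)$, which gives $\bsc=2\ve+2$ and the stated
spectra of $\bei$. According to Sect.~\ref{cw}, $\bW^\pm$ have the same spectrum
as the matrix $[\bW_{p4q4}]$, $1\le p,q\le3$. By \eqref{wey} this matrix is
\[
\begin{bmatrix}-\bsc/12&2&0\\2&-\bsc/12&0\\0&0&\bsc/6\end{bmatrix},
\]
with the eigenvalues $-\bsc/12\pm2$ and $\bsc/6$.\qed

\end{document}
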